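# A short proof of the Li–Wu Wasserstein bounds for subordinated diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wu bounded the Wasserstein distance between the empirical measure of a subordinated diffusion on a noncompact manifold and its invariant measure. We prove their main theorem, the four upper bounds, directly from Kantorovich duality and the spectral theorem. The transport inequality that earlier proofs quote is obtained by evaluating the dual constraint on the diagonal. We also give elementary proofs of their lower bounds, without the curvature and convexity assumptions. The same method identifies the exact limiting constant, which they left open.

## 1. Setting and results

### Setting

Let $M$ be a complete connected $d$-dimensional Riemannian manifold, possibly with boundary, with distance $\rho$. Let $V\in C^1(M)$ be such that $\mu=Z_V^{-1}e^Vdx$ is a probability measure. Let $X$ be the (reflecting) diffusion generated by $L=\Delta+\nabla V$, with semigroup $P_t$ and symmetric kernel $p_t$ with respect to $\mu$.

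The Dirichlet form is $\mathcal E(f)=\mu(|\nabla f|^2)$. Its domain contains the space $\mathrm{Lip}_b$ of bounded Lipschitz functions. It has $C_c^\infty(M)$ as a core, where supports may meet $\partial M$.

Let $B$ be a Bernstein function with $B(0)=0$ and $B'(0)>0$. Let $S$ be a subordinator independent of $X$, with $\mathbb Ee^{-\lambda S_t}=e^{-tB(\lambda)}$. The process $Y_t=X_{S_t}$ has the symmetric semigroup $T_t=e^{-tB(-L)}$. Put
$$
\mu_t=\frac1t\int_0^t\delta_{Y_s}\,ds,\qquad Z_t(f)=\sqrt t\,(\mu_t-\mu)(f),\qquad D_\nu(t)=t\,\mathbb E^\nu\big[W_2(\mu_t,\mu)^2\big],
$$
with $D_\nu(0)=0$. For $\alpha\in[0,1]$, write $B\in\mathbf B^\alpha$ if $\liminf_{\lambda\to\infty}\lambda^{-\alpha}B(\lambda)>0$, and $B\in\mathbf B_\alpha$ if $\limsup_{\lambda\to\infty}\lambda^{-\alpha}B(\lambda)<\infty$.

Let $\mathcal P$ be the set of probability measures on $M$, and let $\mathcal P_k=\{\nu\in\mathcal P:\nu\le k\mu\}$. Thus $\mathbb P^\nu\le k\mathbb P^\mu$ for $\nu\in\mathcal P_k$. A semigroup is *ultracontractive* if it has a bounded kernel at each positive time. At each such time it then maps all of $\mathcal P$ into some $\mathcal P_k$.

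The kernel of $L$ consists of the constants, and $B>0$ on $(0,\infty)$. The spectral theorem and the density of $L^2$ in $L^1$ therefore give
$$
\|T_tf-\mu(f)\|_{L^1(\mu)}\to0\quad(t\to\infty),\qquad f\in L^1(\mu).\tag{1}
$$

The hypothesis of Li and Wu is
$$
\gamma(u):=\int p_u(x,x)\,\mu(dx)<\infty\quad\text{for all }u>0.\tag{H}
$$
It holds, in particular, if $P_t$ is ultracontractive. Under (H), $-L$ has an orthonormal eigenbasis $1,\phi_1,\phi_2,\dots$ with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, and $\gamma(u)=1+\sum_{i\ge1}e^{-\lambda_iu}$. Set
$$
\Sigma=\sum_{i\ge1}\frac1{\lambda_iB(\lambda_i)},\qquad J_\nu(a)=\int_0^a\mathbb E^\nu\big[\mu(\rho(Y_s,\cdot)^2)\big]\,ds,\qquad \delta(\varepsilon)=\mathbb E^\mu\big[\rho(X_0,X_\varepsilon)^2\big],
$$
$$
\eta^\alpha(\varepsilon)=1+\int_\varepsilon^1\gamma(u)u^\alpha\,du,\qquad \Lambda(t)=\inf_{0<\varepsilon\le1}\big[t\delta(\varepsilon)+\eta^\alpha(\varepsilon)\big].
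$$

### Results

The main theorem is [LW, Theorem 2.3], with (ii) and (iv) multiplied by $t$.

**Theorem 1.** *Assume (H).*

- **(i)** *For every $k\ge1$, $\ \limsup_{t\to\infty}\sup_{\nu\in\mathcal P_k}D_\nu(t)\le8\Sigma$.*
- **(ii)** *If $B\in\mathbf B^\alpha$, there is $C$ such that $\sup_{\nu\in\mathcal P_k}D_\nu(t)\le Ck\Lambda(t)$ for all $t,k\ge1$.*
- **(iii)** *If $T_t$ is ultracontractive and $J_\nu(1)<\infty$, then $\limsup_{t\to\infty}D_\nu(t)\le8\Sigma$.*
- **(iv)** *If $T_t$ is ultracontractive and $B\in\mathbf B^\alpha$, there is $C$ such that $D_\nu(t)\le J_\nu(1)+C\Lambda(t)$ for all $\nu\in\mathcal P$ and $t\ge1$.*

For $0<p\le1$, let $\widetilde W_p$ be the optimal transport cost for $(1\wedge\rho)^p$.

**Theorem 2.**

- **(a)** *There is $c>0$ such that $\mathbb E^\mu\widetilde W_1(\mu_t,\mu)\ge ct^{-1/2}$ for $t\ge1$, and $\liminf_{t\to\infty}\sqrt t\,\mathbb E^\nu\widetilde W_1(\mu_t,\mu)\ge c$ for every $\nu\in\mathcal P$.*
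- **(b)** *If $B\in\mathbf B_\alpha$, $d>2\alpha$ and $0<p\le1$, there is $c>0$ such that*
$$\inf_{\nu\in\mathcal P_k}\mathbb E^\nu\widetilde W_p(\mu_t,\mu)\ge c\,(kt)^{-p/(d-2\alpha)},\qquad k,t\ge1.$$
- **(c)** *Assume (H). Let $\mathcal N$ be a singleton, or $\mathcal P_k$, or, if $P_t$ is ultracontractive, all of $\mathcal P$. Then $\liminf_{t\to\infty}\inf_{\nu\in\mathcal N}D_\nu(t)\ge2\Sigma$.*

By Jensen's inequality, Theorem 2 contains all the lower bounds of [LW, Theorem 2.7]. There, (b) and (c) require curvature bounds, an empty or convex boundary, and further conditions on $V$. Part (b) is stated there for $p<\alpha$, with the smaller factor $k^{-2\alpha/(d-2\alpha)}$.

**Theorem 3.** *Under (H), $D_\nu(t)\to2\Sigma\in(0,\infty]$ uniformly in $\nu\in\mathcal P_k$. The same limit holds for each $\nu$ under the hypotheses of Theorem 1(iii).*

### Previous work

Wang [W1] obtained the upper and lower bounds for $B(\lambda)=\lambda$. Li and Wu [LW] extended his argument using results of Wang and Wu [WW]. Wang [W3] treats more general Markov processes, with bounds of a different form.

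The limit $2\Sigma$ was proved on compact manifolds with empty or convex boundary in [WZ, WW]. The extensions [W2, WWZ, SW] assume compactness or a polynomial bound on $\|P_t\|_{1\to\infty}$. The noncompact case is raised as a problem in [W1, Remark 1.1] and again in [LW]. I know of no earlier solution.

### What is new

We keep the idea of comparing $W_2$ with a negative Sobolev norm and expanding the smoothed empirical measure in eigenfunctions [AST, WZ, W1]. The other steps are replaced as follows.

| Step | In [W1, LW] | Here |
|---|---|---|
| Transport inequality | Quoted; proved by the Benamou–Brenier formula [P] or Hamilton–Jacobi equations [L] | The dual constraint at $x=y$ |
| Initial law in 1(i) | An estimate imported from [WZ, WW], proved in [WW] by exponential ergodicity in $L^\infty$ | Dominated convergence |
| Removing the smoothing | A separate approximation argument for the expected distance | $P_\varepsilon f\to f$ |
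| The series in 1(ii) | An integral representation, heat kernel decay and a double integral | One termwise inequality |
| 1(iii) and 1(iv) | Two time-shift couplings and weighted triangle inequalities | One convexity inequality, as in [W3] |
| 2(b) | Laplacian and volume comparison, Kendall's Itô formula and a quantization theorem | One chart and one test function |
| 2(c) | The limit theorem for smoothed measures from [WZ, WW], and Wasserstein contraction | Taylor's formula and a fourth moment |

Section 2 is the whole proof of Theorem 1 and does not depend on the later sections. No result from the papers on empirical measures is used.

From optimal transport we use the triangle inequality, the weak compactness of the set of couplings, and the following textbook theorem.

> **Kantorovich duality** [V, Theorems 4.1 and 5.10]. Let $c\ge0$ be a bounded Lipschitz cost on $M\times M$, and let $\tau,\sigma\in\mathcal P$. There are an optimal coupling $\pi$ and $\psi,\chi\in\mathrm{Lip}_b$ such that $\psi(x)+\chi(y)\le c(x,y)$ everywhere, with equality $\pi$-a.e.

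The potentials are bounded and Lipschitz because they can be taken to be $c$-transforms of each other.

## 2. Proof of Theorem 1

For a signed measure $\xi$ of total mass zero, let
$$\|\xi\|_*=\sup\{\xi(f):f\in\mathrm{Lip}_b,\ \mathcal E(f)\le1\}.$$
The next inequality is due to Peyre [P]; see also Ledoux [L]. I have not seen this proof in print, although its ingredients are classical.

**Lemma 4.** *For every $\sigma\in\mathcal P$, $\ W_2(\sigma,\mu)\le2\|\sigma-\mu\|_*$.*

*Proof.* Let $w_n$ be the quadratic Wasserstein distance for the metric $\rho_n=\rho\wedge n$. Apply duality to the cost $\rho_n^2$, a probability measure $\tau\ll\mu$, and $\sigma$. For $\pi$-a.e. $(x,y)$ and all $z$,
$$
\psi(z)-\psi(x)\le\rho_n(z,y)^2-\rho_n(x,y)^2\le2\rho_n(x,y)\rho(x,z)+\rho(x,z)^2 .
$$
Since $\psi$ is differentiable a.e., $|\nabla\psi|(x)\le2\rho_n(x,y)$ holds $\pi$-a.e. Hence
$$
\tau(\psi)+\sigma(\chi)=w_n(\tau,\sigma)^2,\qquad \tau(|\nabla\psi|^2)\le4w_n(\tau,\sigma)^2.\tag{2}
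$$
Take $\tau=\mu$. The dual constraint at $x=y$ says that $\chi\le-\psi$, so
$$
w_n(\mu,\sigma)^2\le(\mu-\sigma)(\psi)\le2\,w_n(\mu,\sigma)\,\|\sigma-\mu\|_* .
$$
Thus $w_n(\mu,\sigma)\le2\|\sigma-\mu\|_*$ for all $n$. A weak limit point $\pi_\infty$ of the optimal couplings then satisfies $\pi_\infty(\rho_m^2)\le4\|\sigma-\mu\|_*^2$ for every $m$. Let $m\to\infty$. ∎

### The basic estimate

Let $\nu\in\mathcal P_k$ and $t,\varepsilon>0$. The measure $\mu_tP_\varepsilon$ has density $h=\frac1t\int_0^tp_\varepsilon(Y_s,\cdot)\,ds$. This density is a.s. in $L^2(\mu)$, because $\mathbb E^\nu\mu(h^2)\le k\gamma(2\varepsilon)$. By Parseval's identity, a.s. for all $f\in\mathrm{Lip}_b$,
$$
\sqrt t\,(\mu_tP_\varepsilon-\mu)(f)=\sum_{i\ge1}e^{-\varepsilon\lambda_i}Z_t(\phi_i)\,\mu(f\phi_i).\tag{3}
$$
Since $\mathcal E(f)=\sum_i\lambda_i\mu(f\phi_i)^2$, Cauchy–Schwarz gives
$$
t\,\|\mu_tP_\varepsilon-\mu\|_*^2\le\sum_{i\ge1}\frac{e^{-2\varepsilon\lambda_i}}{\lambda_i}Z_t(\phi_i)^2 .
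$$
This also holds for $\varepsilon=0$, because $P_\varepsilon f\to f$ boundedly and pointwise.

By the Markov property,
$$
\mathbb E^\nu Z_t(\phi_i)^2=\frac2t\int_0^t\nu\big(T_s(\phi_i^2)\big)\int_s^te^{-(u-s)B(\lambda_i)}\,du\,ds\le\frac{2\,(1+k\,r_i(t))}{B(\lambda_i)},
$$
where $r_i(t)=\frac1t\int_0^t\|T_s(\phi_i^2)-1\|_{L^1(\mu)}\,ds$. Clearly $r_i\le2$, and $r_i(t)\to0$ by (1). With Lemma 4 we obtain, for all $t>0$ and $\varepsilon\ge0$,
$$
t\,\mathbb E^\nu W_2(\mu_tP_\varepsilon,\mu)^2\le4t\,\mathbb E^\nu\|\mu_tP_\varepsilon-\mu\|_*^2\le8\sum_{i\ge1}\frac{e^{-2\varepsilon\lambda_i}}{\lambda_iB(\lambda_i)}\big(1+k\,r_i(t)\big).\tag{4}
$$

### Part (i)

We may assume $\Sigma<\infty$. Take $\varepsilon=0$ in (4) and apply dominated convergence.

### Part (ii)

Let $0<\varepsilon\le1$. For $\lambda\ge\lambda_1$ we have $B(\lambda)\ge c\lambda^\alpha$, so
$$
\int_\varepsilon^2e^{-\lambda u}u^\alpha du\ge e^{-\varepsilon\lambda}\int_0^1e^{-\lambda u}u^\alpha du\ge\frac{e^{-\varepsilon\lambda}}{\lambda^{1+\alpha}}\int_0^{\lambda_1}e^{-u}u^\alpha du\ge\frac{c'e^{-2\varepsilon\lambda}}{\lambda B(\lambda)} .
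$$
Sum over $\lambda=\lambda_i$ and use $1+kr_i\le3k$. The right side of (4) is then at most
$$Ck\int_\varepsilon^2\gamma(u)u^\alpha du\le C'k\,\eta^\alpha(\varepsilon).$$
The coupling $\mu_t(dx)P_\varepsilon(x,dy)$ and the bound $\mathbb E^\nu\mu_t\le k\mu$ give $\mathbb E^\nu W_2(\mu_t,\mu_tP_\varepsilon)^2\le k\delta(\varepsilon)$. The triangle inequality now proves (ii), in fact for all $t>0$.

### Parts (iii) and (iv)

Let $0<a\le t$. Couple the occupation measure of $[0,a]$ with $a\mu$ independently, and that of $[a,t]$ with $(t-a)\mu$ optimally. Adding the two couplings and using the Markov property gives
$$
D_\nu(t)\le J_\nu(a)+D_{\nu T_a}(t-a).\tag{5}
$$
By ultracontractivity, $\nu T_a\in\mathcal P_{k(a)}$ with $k(a)$ independent of $\nu$.

For (iii), part (i) gives $\limsup_{t\to\infty}D_\nu(t)\le J_\nu(a)+8\Sigma$, and $J_\nu(a)\to0$ as $a\downarrow0$. For (iv), take $a=1$, apply (ii), and note that $\Lambda$ is nondecreasing. This proves Theorem 1. ∎

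## 3. Proof of Theorem 2

Fix a coordinate ball $U$ whose closure is compact and lies in an interior chart.

### Part (b)

As in [W1], we sample the path at $N$ times. We then use a classical test function, the distance to the sample [D]. Measuring this distance in a single chart removes all the geometry.

Multiply the coordinates by a cutoff equal to $1$ on $U$, and by a small constant. This gives a $1$-Lipschitz map $\Phi\in C_c^\infty(M;\mathbb R^d)$ with
$$\mu\big(U\cap\{|\Phi-z|<r\}\big)\le Cr^d,\qquad z\in\mathbb R^d,\ r>0.$$
By the spectral theorem,
$$\mathbb E^\mu|\Phi(X_s)-\Phi(X_0)|^2=2\sum_j\mu\big(\Phi_j(\Phi_j-P_s\Phi_j)\big)\le2s\sum_j\mathcal E(\Phi_j).$$
For $0<r\le1$ put $q(x,y)=1\wedge\big(r^{-2}|\Phi(x)-\Phi(y)|^2\big)$. Condition on $S_s$ and use $1\wedge u\le2(1-e^{-u})$ to get
$$
\mathbb E^\mu q(Y_0,Y_s)\le C\,\mathbb E\big[1-e^{-S_s/r^2}\big]\le CsB(r^{-2})\le C's\,r^{-2\alpha}.
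$$

Let $f=\min_{0\le j<N}q(\cdot,Y_{jt/N})$. The preceding bounds and stationarity give, for $\nu\in\mathcal P_k$,
$$
\mu(f)\ge\mu(U)-CNr^d,\qquad \mathbb E^\nu\mu_t(f)\le Ck\,\frac tN\,r^{-2\alpha}.
$$
The function $f$ takes values in $[0,1]$ and is $(2/r)$-Lipschitz. Hence $|f(x)-f(y)|\le2r^{-p}(1\wedge\rho(x,y))^p$, and so
$$
2r^{-p}\,\mathbb E^\nu\widetilde W_p(\mu_t,\mu)\ge\mu(U)-CNr^d-C\,\frac{kt\,r^{-2\alpha}}N .
$$
For $\theta\in(0,1)$, define $r$ by $r^{d-2\alpha}=\theta^2/(kt)$, and take $N=\lceil\theta r^{-d}\rceil$. Then $Nr^d\le\theta+r^d\le2\theta$ and $ktr^{-2\alpha}/N\le\theta$. For a small fixed $\theta$, the right side is at least $\mu(U)/2$. This proves (b). ∎

### Two facts about time averages

For $f\in L^2(\mu)$, put $\bar f=f-\mu(f)$ and $v(f)=2\int_0^\infty\mu(\bar f\,T_s\bar f)\,ds$. The integrand is nonnegative, so
$$
\mathbb E^\mu Z_t(f)^2=2\int_0^t\Big(1-\frac st\Big)\mu(\bar f\,T_s\bar f)\,ds\ \uparrow\ v(f)\qquad(t\uparrow\infty).\tag{6}
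$$
Under (H), $v(\phi_i)=2/B(\lambda_i)$ and $v(f)\le2\mu(f^2)/B(\lambda_1)$.

**Lemma 5.** *If $f$ is bounded and $v(f)<\infty$, then $(Z_t(f)^2)_{t>0}$ is uniformly integrable under $\mathbb P^\mu$. Under (H), this holds for all $f\in L^2(\mu)$.*

*Proof.* We approximate $f$ by a coboundary, in the spirit of [KV]. Assume $\mu(f)=0$ and $|f|\le1$, and set $h=f-T_af$. Then $|h|\le2$, and $H_u=\int_0^uT_sh\,ds$ satisfies $|H_u|\le2a$ by telescoping.

Expand the fourth moment over ordered times. Integrate out the last time by the Markov property, and the first by symmetry of $T_s$. This gives
$$
\mathbb E^\mu Z_t(h)^4=\frac{24}{t^2}\iint_{0<s<u<t}\mathbb E^\mu\big[(hH_s)(Y_s)\,(hH_{t-u})(Y_u)\big]\,ds\,du\le192a^2 .
$$
By (6),
$$\sup_t\mathbb E^\mu Z_t(f-h)^2\le2\int_{2a}^\infty\mu(fT_sf)\,ds\to0\qquad(a\to\infty).$$
So the family $Z_t(f)$ is approximated in $L^2$, uniformly in $t$, by families bounded in $L^4$. This proves the first claim. Under (H), the second follows by approximating $f$ in $L^2(\mu)$ by bounded functions and using (6). ∎

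**Lemma 6.** *Let $\mathcal N$ be a singleton or, under (H), any family in Theorem 2(c). For bounded $F:M\to\mathbb R^m$ and $K>0$,*
$$
\lim_{t\to\infty}\sup_{\nu\in\mathcal N}\Big|\mathbb E^\nu\big[(K\wedge|Z_t(F)|)^2\big]-\mathbb E^\mu\big[(K\wedge|Z_t(F)|)^2\big]\Big|=0 .
$$

*Proof.* Replacing the time interval $[0,t]$ by $[a,a+t]$ changes $Z_t(F)$ by at most $2a\|F\|_\infty/\sqrt t$. The difference in the statement is therefore at most
$$4Ka\|F\|_\infty t^{-1/2}+K^2\|\nu T_a-\mu\|_{TV}.$$
It remains to show that the last term tends to $0$ as $a\to\infty$, uniformly on $\mathcal N$. Since $\nu T_a=\mathbb E[\nu P_{S_a}]$ and $S_a\to\infty$ in probability, it suffices to do this with $P_a$ in place of $T_a$.

For a singleton, use $\nu P_1\ll\mu$ and (1) with $B(\lambda)=\lambda$. For $\nu\in\mathcal P_k$, the spectral gap gives $\|\nu P_a-\mu\|_{TV}\le ke^{-\lambda_1a}$. In the ultracontractive case, all the measures $\nu P_1$ lie in one $\mathcal P_k$. ∎

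### Part (a)

Choose $0\ne f\in C_c^\infty(U)$ with $\mu(f)=0$ and $|f(x)-f(y)|\le1\wedge\rho(x,y)$.

We first check that $v(f)<\infty$, which is immediate if there is a spectral gap. In general, the Euclidean Poincaré inequality on $U$ gives $\mu(fg)^2\le C\mathcal E(g)$ for all $g$ in the form domain. For $g=(\varepsilon-L)^{-1}f$ we have $\mathcal E(g)\le\mu(fg)$, and hence $\mu(fg)\le C$. Letting $\varepsilon\downarrow0$ gives $\langle f,(-L)^{-1}f\rangle\le C$ in the spectral sense. Since $B$ is concave and increasing, $B(\lambda)\ge B(1)(1\wedge\lambda)$. Thus $v(f)=2\langle f,B(-L)^{-1}f\rangle<\infty$.

By (6), $\mathbb E^\mu Z_t(f)^2\ge\mathbb E^\mu Z_1(f)^2>0$ for $t\ge1$. Lemma 5 then gives $K,b>0$ such that $\mathbb E^\mu[(K\wedge|Z_t(f)|)^2]\ge b$ for all $t\ge1$. Finally,
$$\sqrt t\,\widetilde W_1(\mu_t,\mu)\ge|Z_t(f)|\ge K^{-1}(K\wedge|Z_t(f)|)^2 .$$
This proves the first assertion with $c=b/K$. Lemma 6 gives the second. ∎

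### Part (c)

We use the standard linearization of $W_2$; compare [OV]. Let $g_1,\dots,g_m\in C_c^\infty(M)$ be $\mathcal E$-orthonormal, and put $G=(g_1,\dots,g_m)$.

For a unit vector $\theta\in\mathbb R^m$, the function $g=\theta\cdot G$ has $\mathcal E(g)=1$, and its Hessian is bounded uniformly in $\theta$. Integrating along almost minimizing curves gives
$$|g(y)-g(x)|\le|\nabla g|(x)\,\rho(x,y)+C\rho(x,y)^2 .$$
Integrate this against an optimal coupling of $\mu$ and $\mu_t$, apply Cauchy–Schwarz, and maximize over $\theta$. With $A=\sqrt t\,W_2(\mu_t,\mu)$, we get $|Z_t(G)|\le A+CA^2/\sqrt t$. Considering $A\le K$ and $A>K$ separately,
$$K\wedge|Z_t(G)|\le\big(1+CK/\sqrt t\big)A .$$
Square, take expectations, and let $t\to\infty$ and then $K\to\infty$. Lemma 6, Lemma 5 and (6) yield
$$\liminf_{t\to\infty}\inf_{\nu\in\mathcal N}D_\nu(t)\ge\sum_{i\le m}v(g_i).$$
By the core property and Gram–Schmidt, we may let $g_i\to\phi_i/\sqrt{\lambda_i}$ in the form norm. Then $v(g_i)\to2/(\lambda_iB(\lambda_i))$. Finally let $m\to\infty$. ∎

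## 4. Proof of Theorem 3

The factor $2$ in Lemma 4 is needed only for the part of $\sigma-\mu$ that is not a small bounded density. Approximation by bounded densities is also the idea behind the Hadamard differentiability of Wasserstein distances in [GKNR].

**Lemma 7.** *Assume (H). If $\mu(g)=0$ and $\|g\|_\infty\le\beta<1$, then for every $\sigma\in\mathcal P$,*
$$\sqrt{1-\beta}\;W_2(\sigma,\mu)\le\|\sigma-\mu\|_*+3\|\sigma-\mu-g\mu\|_* .$$

*Proof.* For $s\in[0,1]$, let $\tau_s=(1+sg)\mu\ge(1-\beta)\mu$ and $u(s)=\sqrt{1-\beta}\,w_n(\tau_s,\sigma)$. Let $\psi,\chi$ be the potentials for $(\tau_s,\sigma)$. For any $\tau'\in\mathcal P$, the dual constraint gives $w_n(\tau',\sigma)^2\ge\tau'(\psi)+\sigma(\chi)$. So by (2),
$$
w_n(\tau_s,\sigma)^2-w_n(\tau',\sigma)^2\le(\tau_s-\tau')(\psi)\le\frac{2w_n(\tau_s,\sigma)}{\sqrt{1-\beta}}\,\|\tau_s-\tau'\|_* .
$$
The choices $\tau'=\sigma$ and $\tau'=\tau_{s'}$ give, respectively,
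$$
u(1)\le2\|\sigma-\mu-g\mu\|_*,\qquad u(s)^2-u(s')^2\le2u(s)\,|s-s'|\,\|g\mu\|_* .
$$
Here $\|g\mu\|_*\le\lambda_1^{-1/2}\|g\|_{L^2(\mu)}<\infty$.

Dividing the second inequality by $u(s)+u(s')$, when this is positive, shows that $u$ is Lipschitz. Letting $s'\to s$ then gives $|u'|\le\|g\mu\|_*$ a.e. on $\{u>0\}$, while $u'=0$ a.e. on $\{u=0\}$. Hence
$$u(0)\le\|g\mu\|_*+2\|\sigma-\mu-g\mu\|_*\le\|\sigma-\mu\|_*+3\|\sigma-\mu-g\mu\|_* .$$
Let $n\to\infty$ as in Lemma 4. ∎

*Proof of Theorem 3.* By Theorem 2(c), only the upper bound is needed, and we may assume $\Sigma<\infty$. By (5), it suffices to prove it uniformly on $\mathcal P_k$.

Write $z_i=Z_t(\phi_i)$. Since $\mathbb E^\mu z_i^2\le2/B(\lambda_i)$, the series $\sum_iz_i^2/\lambda_i$ is a.s. finite. By dominated convergence, (3) therefore also holds for $\varepsilon=0$.

Fix $m$, $K$ and bounded mean-zero functions $b_1,\dots,b_m$, and set
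$$g=t^{-1/2}\sum_{i\le m}z_i\mathbf 1_{\{|z_i|\le K\}}\,b_i .$$
Then $\|g\|_\infty\le Ct^{-1/2}$ with a nonrandom $C$. By (3) and Cauchy–Schwarz,
$$
\sqrt t\,\|\mu_t-\mu-g\mu\|_*\le\Big(\sum_{i>m}\frac{z_i^2}{\lambda_i}+\sum_{i\le m}\frac{z_i^2\mathbf 1_{\{|z_i|>K\}}}{\lambda_i}\Big)^{1/2}+\frac K{\sqrt{\lambda_1}}\sum_{i\le m}\|\phi_i-b_i\|_{L^2(\mu)} .
$$
Given $\kappa>0$, we can make the $L^2(\mathbb P^\mu)$ norm of the right side at most $\kappa$ for all $t$. First choose $m$ using $\Sigma<\infty$, then $K$ using Lemma 5, and then the $b_i$. For $\nu\in\mathcal P_k$, the $L^2(\mathbb P^\nu)$ norm is then at most $\sqrt k\,\kappa$.

By (4) and dominated convergence, $\limsup_{t\to\infty}\sup_{\nu\in\mathcal P_k}t\,\mathbb E^\nu\|\mu_t-\mu\|_*^2\le2\Sigma$. Lemma 7 and Minkowski's inequality now give
$$\limsup_{t\to\infty}\sup_{\nu\in\mathcal P_k}D_\nu(t)^{1/2}\le\sqrt{2\Sigma}+3\sqrt k\,\kappa .$$
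Let $\kappa\downarrow0$. ∎

For the one-dimensional Ornstein–Uhlenbeck process, $\lambda_i=i$ and $B(\lambda)=\lambda$. Theorem 3 gives $t\,\mathbb E^\mu W_2(\mu_t,\mu)^2\to\pi^2/3$, the value conjectured in [W1, Remark 1.1].

## References

- [AST] L. Ambrosio, F. Stra, D. Trevisan, *A PDE approach to a 2-dimensional matching problem*, Probab. Theory Related Fields 173 (2019).
- [D] R. M. Dudley, *The speed of mean Glivenko–Cantelli convergence*, Ann. Math. Statist. 40 (1969).
- [GKNR] Z. Goldfeld, K. Kato, S. Nietert, G. Rioux, *Limit distribution theory for smooth p-Wasserstein distances*, arXiv:2203.00159.
- [KV] C. Kipnis, S. R. S. Varadhan, *Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions*, Comm. Math. Phys. 104 (1986).
- [L] M. Ledoux, *On optimal matching of Gaussian samples*, Zap. Nauchn. Sem. POMI 457 (2017).
- [LW] H. Li, B. Wu, *Wasserstein convergence rates for empirical measures of subordinated processes on noncompact manifolds*, arXiv:2201.12797.
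- [OV] F. Otto, C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000).
- [P] R. Peyre, *Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance*, ESAIM Control Optim. Calc. Var. 24 (2018), 1489–1501.
- [SW] R. L. Schilling, B. Wu, *Exact rate of convergence for the empirical measure of a subordinated process in p-Wasserstein distance*, arXiv:2509.26188.
- [V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
- [W1] F.-Y. Wang, *Wasserstein convergence rate for empirical measures on noncompact manifolds*, Stochastic Process. Appl. 144 (2022), 271–287.
- [W2] F.-Y. Wang, *Convergence in Wasserstein distance for empirical measures of non-symmetric subordinated diffusion processes*, arXiv:2301.08420.
- [W3] F.-Y. Wang, *Wasserstein convergence rate for empirical measures of Markov processes*, arXiv:2309.04674.
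- [WW] F.-Y. Wang, B. Wu, *Wasserstein convergence for empirical measures of subordinated diffusions on Riemannian manifolds*, arXiv:2107.11568.
- [WWZ] F.-Y. Wang, B. Wu, J.-X. Zhu, *Sharp $L^q$-convergence rate in p-Wasserstein distance for empirical measures of diffusion processes*, arXiv:2408.09116.
- [WZ] F.-Y. Wang, J.-X. Zhu, *Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds*, arXiv:1906.03422.
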